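\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ent}{\mathrm H}
\newcommand{\pass}{\mathrm{pass}}

\title[Prescribed dimension dropping projections]{Bernoulli $\times p$-invariant measures on tori with prescribed dimension dropping projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

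\begin{document}

\begin{abstract}
Let $p\geq2$ be an integer and $0<s<1$. We prove that every set of rational directions is exactly the set of dimension dropping projections of some ergodic $\times p$-invariant measure of dimension $s$ on $\T^2$. This answers a question of Algom. The size of the drop can be prescribed in each direction, provided the sizes add up to at most $s$. The measure is isomorphic to a Bernoulli shift, and it satisfies a weighted tube estimate which is uniform over all directions. The construction extends to $\T^d$, to all $0<s<d$, and to projections of every rank. We also show that the question has a negative answer for $1\leq s<2$, and we describe, up to closure, all possible dimensions of projections in the plane when $s<1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

For a Borel probability measure $\mu$ on $\R^d$, put $\dim\mu=\inf\{\dim_HA:\mu(A)>0\}$. Let $G_{d,k}$ be the set of $k$-dimensional subspaces of $\R^d$, and $\pi_V$ the orthogonal projection onto $V$. By the Marstrand--Mattila theorem, $\dim\pi_V\mu=\min\{k,\dim\mu\}$ for almost every $V\in G_{d,k}$. The projections for which this fails are called \emph{dimension dropping}.

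We study them for measures invariant under $T_p(x)=px\bmod1$ on $\T^d$, where $p\geq2$ is an integer. To take projections we identify $\T^d$ with $[0,1)^d$. In the plane, write $P_e(x)=e\cdot x$ and
\[
\mathcal E(\mu)=\bigl\{[e]\in\PP^1(\R):\dim P_e\mu<\min\{1,\dim\mu\}\bigr\}.
\]
If $\mu$ is ergodic, then $\mathcal E(\mu)\subseteq\PP^1(\Q)$ by a theorem of Jordan and Rapaport \cite{JR}. Equality holds for fully supported IID digits when $\dim\mu<1$. Algom \cite[Theorem 1.1]{Algom} recently reached the other extreme. For each $0<s<1$ he constructed an ergodic $\mu$ of dimension $s$ giving mass $O(w^s)$ to all tubes of width $w$, so that $\mathcal E(\mu)=\varnothing$. He asked whether every subset of $\PP^1(\Q)$ occurs as $\mathcal E(\mu)$ \cite[Question 1]{Algom}. We show that it does, as a consequence of a more precise and more general form of his theorem.

\subsection{Main results}

Call a $T_p$-invariant probability measure \emph{Bernoulli} if its natural extension is isomorphic to a two-sided IID shift. Such a measure is mixing of all orders, but its digits need not be independent.

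\begin{thm}\label{thm:plane}
Let $p\geq2$ and $0<s<1$. Let $\Delta:\PP^1(\R)\to[0,\infty)$ vanish outside $\PP^1(\Q)$ and satisfy $\sum_{[a]}\Delta([a])\leq s$. Then there is a Bernoulli $T_p$-invariant measure $\mu$ on $\T^2$ with
\[
\dim\mu=s\quad\text{and}\quad\dim P_e\mu=s-\Delta([e])\ \text{ for every }e\in S^1 .
\]
Moreover, there is $C\geq1$ such that every tube $T$ of width $w\leq1$ and normal $e$ satisfies
\begin{equation}\label{eq:tube}
\mu(T)\leq Cw^s\prod_{[a]\in\PP^1(\Q)}\max\{w,|\sin\angle(e,a)|\}^{-\Delta([a])}.
\end{equation}
\end{thm}

The case $\Delta\equiv0$ is Algom's theorem, now with a Bernoulli measure. The bound $s$ on $\sum\Delta$ cannot be increased. Indeed, any two distinct directions satisfy $\dim\mu\leq\dim P_a\mu+\dim P_b\mu$, that is, $\Delta([a])+\Delta([b])\leq s$. Since every subset of $\PP^1(\Q)$ is the support of an allowed $\Delta$, we obtain the following classification.

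\begin{cor}\label{cor:sets}
Let $p\geq 2$, $0<s<1$ and $S\subseteq\PP^1(\R)$. There is an ergodic $T_p$-invariant measure $\mu$ on $\T^2$ with $\dim\mu=s$ and $\mathcal E(\mu)=S$ if and only if $S\subseteq\PP^1(\Q)$.
\end{cor}

Theorem~\ref{thm:plane} is deduced from a statement in arbitrary dimension. Let $\mathcal R_d$ be the set of non-zero rational subspaces of $\R^d$. Put $\theta(V,W)=\|\pi_V|_W\|$, which vanishes exactly when $W\perp V$.

\begin{thm}\label{thm:main}
Let $p\geq2$, $d\geq1$, $0<s<d$ and $\varepsilon>0$. Let $\delta:\mathcal R_d\to[0,\infty)$ satisfy
\[
\sum_W\delta(W)=s,\qquad\sum_{W\neq\R^d}\delta(W)<1,
\]
and suppose that the $W$ with $\delta(W)>0$ span $\R^d$. Let $\varphi:(0,1]\to(0,1]$ be non-decreasing, with $\log\varphi(w)/\log w\to0$ as $w\to0$. Then there are a Bernoulli $T_p$-invariant measure $\mu$ on $\T^d$ with $\dim\mu=s$ and a constant $C$ such that the following hold for all $1\leq k\leq d$, all $V\in G_{d,k}$ and all balls $B\subset V$ of radius $w\leq1$.
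\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k>s$, then $\dim\pi_V\mu=s-\sum_{W\perp V}\delta(W)$ and
\[
\pi_V\mu(B)\leq C\varphi(w)\prod_W\Bigl(\frac{w}{\max\{w,\theta(V,W)\}}\Bigr)^{\delta(W)}.
\]
\item If $k\leq s$, then $\pi_V\mu(B)\leq Cw^{\min\{k-\varepsilon,\ \delta(\R^d)\}}$.
\end{enumerate}
\end{thm}

Placing all the weight on $\R^d$ gives a single measure of dimension $s$ with
\begin{equation}\label{eq:nodrop}
\pi_V\mu(B)\leq C\varphi(w)w^s\quad(k>s),\qquad\pi_V\mu(B)\leq Cw^{k-\varepsilon}\quad(k\leq s).
\end{equation}
Thus $w^s$ can be improved by any subpolynomial factor, while a power is excluded by $\dim\mu=s$. Also, for any family $\mathcal U$ of proper non-zero rational subspaces, we may put small weights on their orthogonal complements. Then a projection $\pi_V$ of rank $k>s$ drops dimension exactly when $V$ lies in a member of $\mathcal U$.

The next result shows that $\varepsilon$ cannot be removed from \eqref{eq:nodrop}, and that Corollary~\ref{cor:sets} fails for every $s\in[1,2)$. Its proof follows the Fourier argument of Py\"or\"al\"a, Shmerkin, Suomala and Wu \cite{PSSW}, to whom part (i) is essentially due.

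\begin{proposition}\label{prop:super}
Let $\mu$ be an ergodic $T_p$-invariant measure on $\T^d$ with $\dim\mu<d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $1\leq k\leq d$ there is $V\in G_{d,k}$ with $\dim\pi_V\mu<k$.
\item If $d=2$ and $\dim\mu\geq1$, then $\mathcal E(\mu)$ is either one point or an infinite set without isolated points.
\end{enumerate}
\end{proposition}

Finally, we ask what happens when $\sum\Delta>s$. The \emph{profile} of a measure $\mu$ on $\T^2$ is $(\dim\mu,(\dim P_a\mu)_{[a]\in\PP^1(\Q)})$. An \emph{entropy profile} is a positive multiple of $(\Ent(X),(\Ent(a\cdot X))_{[a]\in\PP^1(\Q)})$, where $X$ is a random variable with finitely many values in $\Z^2$ and $\Ent$ is Shannon entropy.

\begin{thm}\label{thm:closure}
The profiles of ergodic $T_p$-invariant measures with $0<\dim\mu<1$, and the entropy profiles with first coordinate in $(0,1)$, have the same closure in the product topology.
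\end{thm}

So the homogeneous linear inequalities satisfied by these dimensions are exactly those satisfied by entropies of linear forms. Such inequalities are the subject of the arithmetic Kakeya conjecture of Katz and Tao; see \cite{GR}. We do not determine which points of the closure are attained, beyond Theorem~\ref{thm:plane}. Nor do we classify the sets $\mathcal E(\mu)$ for $s\geq1$, or the exceptional sets for $d\geq3$.

\subsection{Prior results and general context}

The closest work is \cite{Algom}, which settled a problem raised in \cite{Algom21}. It treats $d=2$ and $\Delta\equiv0$ through Grillenberger's block construction \cite{Gril}. This gives a uniquely ergodic subshift, a property we do not claim, and no mixing is asserted there. Algom also proves that a quasi-Bernoulli digit process of positive entropy always has a rational projection of smaller dimension. By Theorem~\ref{thm:plane}, being isomorphic to a Bernoulli shift has no such consequence.

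Without invariance, measures with tube bound $O(w^s)$ in $\R^d$ were constructed by Orponen \cite{Orponen} for $s<d-1$; see also \cite{SS,Chen}. For positive results on projections of dynamically defined measures, see \cite{HS,JR,Wu}.

We take three ideas from \cite{Algom}. These are the use of a surplus in the exponent which is spent gradually (attributed there to Orponen and Rutar \cite{OR}), the estimation of a long window block by block, and the union bound over a net of directions. Replacing noise by a random codebook is the soft covering idea of information theory \cite{Wyner}. Adding redundant digits at ever larger scales is in the spirit of Ornstein and Weiss \cite{OW}.

\subsection{Proof sketch}

The measure is the law of $\sum_iA_ix_i\bmod1$. There is one summand for each subspace $W_i$ of positive weight, the integer matrix $A_i$ has image $W_i$, and the $x_i$ are independent. The digits of $x_i$ are a stationary function of an IID source of entropy $\delta(W_i)$. The Bernoulli property and all upper bounds on dimension follow at once, since $\pi_V$ does not see the summands with $W_i\perp V$. The work lies in the non-concentration estimate.

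\medskip\noindent\textbf{Step 1: partial codes.} At a finite stage only some digits are determined by the source, and the others are uniform noise. The noise gives the required estimate with a surplus in each exponent.

\medskip\noindent\textbf{Step 2: filling.} We replace a fixed proportion of the noise by a random function of a long source block. Short windows hardly notice the change, and long windows keep a fifth of the surplus.

\medskip\noindent\textbf{Step 3: new summands.} A new summand starts as long runs of zeros separated by runs of noise. This costs the old summands none of their surplus, and it makes the infinite sum converge. We alternate Steps 2 and 3 until no noise is left.

\subsection{Organization}

Section~\ref{sec:prelim} lists the known results we use. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:plane} from two propositions, which are proved in Section~\ref{sec:inputs}. Section~\ref{sec:limits} contains the proofs of Proposition~\ref{prop:super} and Theorem~\ref{thm:closure}.

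\section{Preliminaries}\label{sec:prelim}

Logarithms and entropies are in base $p$. The left shift is $\sigma$, intervals of time are intervals of integers, and $\|\cdot\|$ is the operator norm. A function on a two-sided sequence space is \emph{local}, of \emph{radius} $R$, if it depends only on the coordinates in $[-R,R]$.

\begin{thm}\label{thm:known}
Let $\mu$ be an ergodic $T_p$-invariant measure on $\T^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The measure $\mu$ and its line projections are exact dimensional, and $\dim\mu=h_\mu(T_p)$. This number equals $d$ only for Lebesgue measure.
\item If $d=2$ and $[e]\notin\PP^1(\Q)$, then $\dim P_e\mu=\min\{1,\dim\mu\}$.
\item If the natural extension of $\mu$ is a factor of an IID shift of finite entropy, then $\mu$ is Bernoulli.
\end{enumerate}
\end{thm}

Part (a) is classical, except for the statement on projections, which is \cite[Theorem 2.8]{FH}. Part (b) follows from \cite{JR}, as explained in \cite[Section 1.2]{Algom}. It is needed only for the necessity in Corollary~\ref{cor:sets} and for Proposition~\ref{prop:super}(ii). Part (c) is Ornstein's factor theorem \cite{Orn}.

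\begin{lemma}\label{lem:tower}
For a non-trivial IID shift on a finite alphabet, $N\geq1$ and $\tau>0$, there is a local event $F$ such that $F,\sigma^{-1}F,\dots,\sigma^{-(N-1)}F$ are disjoint and $N\PP(F)>1-\tau$.
\end{lemma}

\begin{proof}
Approximate the base of a Rokhlin tower by a local event $F_1$, and take $F=F_1\setminus\bigcup_{0<j<N}\sigma^{-j}F_1$.
\end{proof}

\begin{lemma}\label{lem:chernoff}
If $Z$ is a sum of independent variables with values in $[0,b]$, then $\PP(Z\geq2\E Z+\lambda b)\leq e^{-\lambda}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Since $e^u\leq1+2u$ on $[0,1]$, we have $\E e^{Z/b}\leq e^{2\E Z/b}$. Apply Markov's inequality.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:plane}}\label{sec:main}

Fix the data of Theorem~\ref{thm:main}. List the subspaces of positive weight as $(W_i)_{i\in\cI}$, where $\cI\subseteq\{0,1,2,\dots\}$ and the index $0$ is reserved for $\R^d$. Write $\delta_i=\delta(W_i)$, $\delta_0=\delta(\R^d)$ and $D=s-\delta_0<1$. Note that $0\notin\cI$ forces $s<1$. Let $d_i=\dim W_i$, and let $A_i$ be an integer $d\times d_i$ matrix with image $W_i$, where $A_0$ is the identity.

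Decreasing $\varepsilon$, we may assume that
\[
\kappa:=\min\{1-D,\ \lfloor s\rfloor+1-s-\varepsilon\}>0 .
\]
Put $\gamma_0=0$ and $\gamma_k=\min\{\delta_0,k-\varepsilon\}$ for $k\geq1$. Then
\begin{equation}\label{eq:gamma}
\gamma_k=\delta_0\quad\text{and}\quad1+\gamma_{k-1}\geq s+\kappa\qquad\text{for every integer }k>s.
\end{equation}

\subsection{Partial codes, and the two inputs}

For $i\in\cI$ let $\cA_i=\{0,\dots,p-1\}^{d_i}$. Let the \emph{source} $\xi^i=(\xi^i_n)_{n\in\Z}$ be an IID process of entropy $\delta_i$ on a finite alphabet $B_i$. Let the \emph{noise} $\zeta^i=(\zeta_n^i)_{n\in\Z}$ be IID and uniform on $\cA_i$. All these processes are independent.

A \emph{partial code} for component $i$ is a local map $\phi_i:B_i^\Z\to\cA_i\cup\{*\}$. It defines the \emph{digits}
\[
\omega^i_n=\begin{cases}\phi_i(\sigma^n\xi^i)&\text{if }\phi_i(\sigma^n\xi^i)\neq*,\\ \zeta^i_n&\text{otherwise.}\end{cases}
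\]
A code \emph{extends} $\phi_i$ if it agrees with $\phi_i$ on $\{\phi_i\neq*\}$. Below, $I\subseteq\cI$ is always finite, and contains $0$ if $\cI$ does.

\begin{definition}\label{def:test}
A \emph{test} for $I$ consists of a rank $1\leq k\leq d$, a centre $y\in\R^k$ and, for each $i\in I$, an integer $m_i\geq0$ and a real $k\times d_i$ matrix $c_i$ with $1\leq\|c_i\|\leq p$. We require that $c_0$ have orthonormal rows, and that $m_i=0$ for all $i\neq0$ if $k\leq s$. The digits \emph{pass} the test if
\[
\Bigl|\sum_{i\in I}c_i\sum_{-m_i<n\leq0}p^{-n}\omega^i_n-y\Bigr|\leq1 .
\]
The \emph{exponents} of the test are $\alpha_0=\gamma_k$ and $\alpha_i=\delta_i$ for $i\neq0$.

A family $(\phi_i)_{i\in I}$ of partial codes is \emph{admissible}, with \emph{surpluses} $(\eta_i)_{i\in I}$ and constant $K\geq 1$, if $0<\eta_i\leq\delta_i$, $\sum_i\eta_i<\kappa/2$, and every test satisfies
\begin{equation}\label{eq:adm}
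\PP(\pass)\leq Kp^{-\sum_{i\in I}(\alpha_i+\eta_i)m_i}.
\end{equation}
\end{definition}

We always have $\alpha_i\leq\delta_i$, with equality when $k>s$. Fixing the digits of one component $i$ only moves the centre of a test with $m_i=0$. Hence, in an admissible family,
\begin{equation}\label{eq:others}
\PP(\pass\mid\omega^i)\leq Kp^{-\sum_{j\neq i}(\alpha_j+\eta_j)m_j},
\end{equation}
and this remains true if the law of $\omega^i$ is changed.

There is an admissible family to start from. If $0\notin\cI$, take $I=\varnothing$. Otherwise take $I=\{0\}$ and $\phi_0\equiv*$, so that the inner sum in the test is uniform on $\{0,\dots,p^{m_0}-1\}^d$. By the Cauchy--Binet formula, some $k\times k$ minor of $c_0$ is bounded away from zero. Fixing the other $d-k$ coordinates leaves $O(1)$ passing values. So $\PP(\pass)=O(p^{-km_0})$, and $\eta_0=\min\{\varepsilon,\delta_0,\kappa/4\}$ works.

The following two propositions are proved in Section~\ref{sec:inputs}.

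\begin{proposition}[Adding a component]\label{prop:add}
Let $(\phi_j)_{j\in I}$ be admissible, $i\in\cI\setminus I$ and $u\geq1$. There is a partial code $\phi_i$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\PP\bigl(\phi_i(\sigma^n\xi^i)=0\text{ for }1\leq n\leq u\bigr)\geq1-(2+4/\kappa)\delta_i$;
\item the enlarged family is admissible, with the same $\eta_j$ for $j\in I$, some $\eta_i$, and some constant.
\end{enumerate}
\end{proposition}

\begin{proposition}[Filling]\label{prop:fill}
Let $(\phi_j)_{j\in I}$ be admissible with constant $K$, and let $i\in I$, $M\geq1$ and $\tau>0$. There is a partial code $\phi_i'$ extending $\phi_i$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\PP(\phi_i'=*)\leq\frac{11}{12}\PP(\phi_i=*)$;
\item the law of $(\omega^i_1,\dots,\omega^i_M)$ changes by at most $\tau$ in total variation;
\item the new family is admissible with constant $K+1$, surplus $\eta_i/5$ for $i$, and the same $\eta_j$ for $j\neq i$.
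\end{enumerate}
\end{proposition}

It is important that the constant in (c) does not depend on $M$ and $\tau$.

\subsection{From tests to balls}

Fix a finite $I_*\subseteq\cI$ whose subspaces span $\R^d$, taking $I_*=\{0\}$ if $0\in\cI$. For $V\in G_{d,k}$ and an integer $m\geq0$ put
\[
\Lambda(V,m)=\begin{cases}\prod_{i\in\cI}\bigl(p^{-m}/\max\{p^{-m},\theta(V,W_i)\}\bigr)^{\delta_i}&\text{if }k>s,\\ p^{-\gamma_km}&\text{if }k\leq s.\end{cases}
\]
In both cases $\Lambda(V,m)\geq p^{-sm}$. Given digits $\omega^i$, write $x_i=\sum_{n\geq1}p^{-n}\omega^i_n$.

\begin{lemma}\label{lem:balls}
For each $I\supseteq I_*$ there is an integer $C_I$ with the following property. Given $V\in G_{d,k}$ and $m\geq0$, there are lengths $m_i\leq m+C_I$ and matrices $c_i$ of a test of rank $k$ such that
\begin{equation}\label{eq:lengths}
\max_{i\in I_*}m_i\geq m-C_I,\qquad p^{-\sum_{i\in I}\alpha_im_i}\leq C_I\,p^{m\sum_{i\notin I}\delta_i}\Lambda(V,m).
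\end{equation}
Moreover, let $(\omega^i)_{i\in I}$ be any independent stationary digit processes, let $z\in\R^d$ be independent of them, and let $x\in[0,1)^d$ be congruent to $\sum_{i\in I}A_ix_i+z$ modulo $\Z^d$. Then every ball $B\subset V$ of radius $p^{-m}$ satisfies
\[
\PP(\pi_Vx\in B)\leq C_I\sup_y\PP(\pass).
\]
\end{lemma}

\begin{proof}
Represent $\pi_V$ by a $k\times d$ matrix $\pi$ with orthonormal rows. Suppose first that $k>s$. Put
\[
m_i=\max\{0,\lfloor m+\log\|\pi A_i\|\rfloor\},\qquad c_i=p^{m-m_i}\pi A_i,
\]
except that $c_i$ is any permitted matrix when $m_i=0$. The ratio $\|\pi A_i\|/\theta(V,W_i)$ is bounded above and below in terms of $A_i$, whenever it is defined. Also $\max_{i\in I_*}\theta(V,W_i)$ is bounded below, since these subspaces span $\R^d$. Finally, the $i$th factor of $\Lambda(V,m)$ is at least $p^{-m\delta_i}$. These facts give \eqref{eq:lengths} and the upper bound on $m_i$.

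We may assume $z\in[0,1)^d$, and we condition on $z$. The integer vector $\sum_iA_ix_i+z-x$ takes $O_I(1)$ values, and
\[
p^m\pi A_ix_i=c_i\sum_{n=1}^{m_i}p^{m_i-n}\omega_n^i+O(1).
\]
So $\pi_Vx\in B$ forces the sum over $i$ of the main terms to lie in a fixed union of $O_I(1)$ unit balls. As the components are independent and stationary, shifting the $i$th one by $m_i$ does not change their joint law. This gives the last assertion.

If $k\leq s$, then $0\in I$. Absorb the other components into $z$, and argue in the same way with $m_0=m$, $c_0=\pi$ and $m_i=0$ for $i\neq0$.
\end{proof}

\subsection{Constructing the measure}

We build admissible families indexed by sets $I_1\subseteq I_2\subseteq\cdots$, with constants $K_r$. Let $\lambda_r$ be the least surplus among the components in $I_*$ at stage $r$. We require that $I_r$ contain $I_*$ and $\cI\cap[0,r]$, and that
\begin{equation}\label{eq:tail}
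\sum_{i\notin I_r}\delta_i\leq\lambda_r/2 .
\end{equation}
To stage $r$ we attach an integer $M_r$, with $M_1<M_2<\cdots$, such that
\begin{equation}\label{eq:threshold}
C_{I_r}^2K_r\,p^{\lambda_r(C_{I_r}-m/2)}\leq\varphi(p^{-m-1})\quad\text{for all }m\geq M_r .
\end{equation}
Such an integer exists because $\varphi$ is subpolynomial. Whenever we add a component $i$ by Proposition~\ref{prop:add}, we take $u$ so large that $\sqrt d\,\|A_i\|p^{-u}\leq2^{-i}$.

For stage $1$, add to the initial family first the components in $I_*$, and then enough further ones. This is possible since adding components does not change existing surpluses.

Given stage $r$, add components until the index set $I_{r+1}$ contains $\cI\cap[0,r+1]$ and omits total weight at most $\lambda_r/10$. Let $K'$ be the resulting constant. We are going to apply Proposition~\ref{prop:fill} once to each component in $I_{r+1}$. This will give $\lambda_{r+1}=\lambda_r/5$, hence \eqref{eq:tail}, and $K_{r+1}=K'+|I_{r+1}|$. So $M_{r+1}$ can be chosen \emph{before} filling. Put
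\[
\tau_r=C_{I_r}^{-1}\,p^{-sM_{r+1}}\varphi(p^{-M_{r+1}}).
\]
Now fill, with $M$ large and $\tau$ small enough for the following to hold. For every $r'\leq r$, the joint law of $M_{r'+1}+C_{I_{r'}}$ consecutive digits of the components in $I_{r'}$ changes by at most $2^{-r}\tau_{r'}$ in total variation. This completes the induction.

The codes of each component extend one another, and the probability of $*$ tends to zero. So each digit is almost surely eventually constant, and the limiting process $\omega^i$ is a shift-equivariant function of $\xi^i$ alone. From now on $x_i$ is formed from these limiting digits.

By Proposition~\ref{prop:add}(a) and the Borel--Cantelli lemma, almost surely $\omega^i_1=0$ and $|A_ix_i|\leq2^{-i}$ for all but finitely many $i$. Define
\[
x=\sum_{i\in\cI}A_ix_i\bmod\Z^d,
\]
and let $\mu$ be the law of $x$. Since $px_i=\omega_1^i+x_i\circ\sigma$, we have $x\circ\sigma=T_px$. Thus $\mu$ is invariant, and its natural extension is a factor of the IID process $(\xi^i)_{i\in\cI}$, which has entropy $s$. By Theorem~\ref{thm:known}(c), $\mu$ is Bernoulli.

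\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_r\leq m<M_{r+1}$, and let $B\subset V$ have radius $p^{-m}$. Apply Lemma~\ref{lem:balls} to the limiting digits, with $I=I_r$ and $z=\sum_{i\notin I_r}A_ix_i$. The test involves at most $M_{r+1}+C_{I_r}$ consecutive digits. Their joint law is within $\tau_r$ of their law at stage $r$. Using \eqref{eq:adm}, \eqref{eq:lengths}, \eqref{eq:tail} and \eqref{eq:threshold}, we get
\[
\pi_V\mu(B)\leq C_{I_r}\Bigl(K_r\,p^{-\sum_i\alpha_im_i}p^{-\lambda_r(m-C_{I_r})}+\tau_r\Bigr)\leq2\varphi(p^{-m-1})\Lambda(V,m).
\]
For a radius $w\in(p^{-m-1},p^{-m}]$, this gives the estimates in (i) and (ii) with constant $2p^s$. The radii $w>p^{-M_1}$ are covered by enlarging the constant.

Let $k>s$ and $s_V=s-\sum_{W\perp V}\delta(W)$. The product in (i) is $w^{s(w)}$, where $s(w)\to s_V$ as $w\to0$ by dominated convergence. The mass distribution principle gives $\dim\pi_V\mu\geq s_V$.

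For the reverse inequality let $x'=\sum_{W_i\not\perp V}A_ix_i\bmod\Z^d$. Its law is ergodic, and is a factor of an IID process of entropy $s_V$. By Theorem~\ref{thm:known}(a), $x'$ lies almost surely in a set $Y\subseteq[0,1)^d$ with $\dim_HY\leq s_V$. Since $\pi_VA_i=0$ for the omitted indices, $\pi_Vx\in\pi_V(Y+\Z^d)$ almost surely. Hence $\dim\pi_V\mu\leq s_V$. Taking $V=\R^d$ gives $\dim\mu=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Put $\delta(a^\perp)=\Delta([a])$ and $\delta(\R^2)=s-\sum\Delta$, and note that $\theta(\R e,a^\perp)=|\sin\angle(e,a)|$. Theorem~\ref{thm:main}(i) with $\varphi\equiv1$ gives the result, unless the spanning condition fails. It fails only if $\Delta([a])=s$ for some $a$. In that case take the measure given by Theorem~\ref{thm:main} for $d=1$, and push it forward by $t\mapsto tv$, where $v\in\Z^2$ is primitive and $v\perp a$. This embeds $\T$ equivariantly as finitely many parallel segments in $[0,1)^2$. The preimage of $T$ is a bounded number of intervals of length $O(w/\max\{w,|\sin\angle(e,a)|\})$. This gives \eqref{eq:tube}, and the dimension statements are immediate.
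\end{proof}

\section{Adding components and filling}\label{sec:inputs}

\subsection{Cutting a test into pieces}

Fix a test. We call component $i$ \emph{active} at the times in $(-m_i,0]$, and we put $E=(-\max_im_i,0]$. For an interval $J=(a,b]\subseteq E$ let
\[
S(J)=\sum_ic_i\sum_{n\in J,\ n>-m_i}p^{b-n}\omega^i_n,\qquad m_i(J)=|J\cap(-m_i,0]|.
\]
Up to a translation in time, $|S(J)-y|\leq1$ is a test with lengths $m_i(J)$. The next lemma is a version of \cite[Lemma 4.1]{Algom}.

\begin{lemma}\label{lem:cut}
Let $J_1,\dots,J_r$ be disjoint subintervals of $E$ which cover all but $g$ of its points. Let the digits have an arbitrary joint law, and let $G_1,\dots,G_r$ be events. Suppose that the $r$ pairs $(\text{digits occurring in }S(J_l),\,1_{G_l})$ are independent. Then
\[
\PP(\pass,G_1,\dots,G_r)\leq C^{r+g}\prod_{l=1}^r\sup_y\PP\bigl(|S(J_l)-y|\leq1,\ G_l\bigr),
\]
where $C$ depends only on $p$, $d$ and the number of components.
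\end{lemma}

\begin{proof}
Number the intervals from left to right, and let $b_l$ be the right endpoint of $J_l$. By a union bound, at the cost of a factor $C^g$, we may replace the digits at uncovered times by constants. The times in $J_l$ contribute $p^{-b_l}S(J_l)$ to $S(E)$, and all later times together contribute $O(p^{-b_l})$. So passing forces $S(J_l)$ into a ball of bounded radius, whose centre is determined by the digits in $S(J_1),\dots,S(J_{l-1})$. Cover this ball by boundedly many unit balls, and integrate out the pairs in the order $l=r,\dots,1$.
\end{proof}

Suppose that the codes have radius $R$, and that $E$ is cut into consecutive intervals. To \emph{trim} these pieces is to delete $R$ points from both ends of each, discarding pieces which become empty. The digits in a trimmed piece depend only on the sources and noise in the original piece. So different trimmed pieces are independent. Trimming changes each $m_i(J)$ by at most $2R$, and hence costs a constant factor per piece in our estimates.

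\subsection{Adding a component: proof of Proposition~\ref{prop:add}}

Let $\beta=\min\{1,4\delta_i/\kappa\}$, and let $L\geq u/\delta_i$ be a large integer. Take $F\subseteq B_i^\Z$ from Lemma~\ref{lem:tower}, with height $L$ and $L\PP(F)>1-\delta_i$. Whenever $\sigma^a\xi^i\in F$, let the code equal $0$ at the times $a+1,\dots,a+\lfloor(1-\beta)L\rfloor$. Let it equal $*$ at all other times. The probability in (a) is at least $1-\delta_i-\beta-u/L$, which proves (a).

For (b), consider a test for $I\cup\{i\}$. We may assume $m_i\geq1$, so that $k>s$ and $\alpha_j=\delta_j$ for all $j$. Condition on $\xi^i$. The interval $(-m_i,0]$ meets at most $m_i/L+2$ runs of zeros, and it contains at least $\beta m_i-2L$ stars. Cut $E$ at the ends of these runs, at $-m_i$, and at $-m_0$ if $0\in I$. Trim by the radius of the old codes. We obtain $O(m_i/L+1)$ conditionally independent pieces. Constants below do not depend on $L$.

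If a piece $J$ lies in a run of zeros or to the left of $-m_i$, then component $i$ does not contribute to $S(J)$. By admissibility,
\begin{equation}\label{eq:zero}
\sup_y\PP(|S(J)-y|\leq1)\leq Kp^{-\sum_{j\in I}(\delta_j+\eta_j)m_j(J)}.
\end{equation}

Otherwise $J$ consists of stars. Put $\ell=|J|$. Some column $v$ of $c_i$ has $|v|\geq d^{-1/2}$, and
\[
S(J)=Uv+S',
\]
where $U$ is uniform on $\{0,\dots,p^\ell-1\}$ and independent of $S'$. Given $S'$, the event $|S(J)-y|\leq1$ has probability $O(p^{-\ell})$. We distinguish two cases.

If component $0$ is absent or inactive on $J$, we use only that $1\geq D+\kappa$.

If component $0$ is active on $J$, we gain more. Suppose that $k\geq2$, and let $Q$ be a $(k-1)\times k$ matrix with orthonormal rows and kernel $\R v$. The event requires $|QS'-Qy|\leq1$. Given all the other components, this is a test of rank $k-1$ for component $0$ alone, with matrix $Qc_0$. It has probability at most $Kp^{-\gamma_{k-1}\ell}$. So the event has probability $O(p^{-(1+\gamma_{k-1})\ell})$, which is also true for $k=1$. By \eqref{eq:gamma} this is $O(p^{-(s+\kappa)\ell})$.

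In both cases the exponent is at least $\sum_{j\in I}\delta_jm_j(J)+(\delta_i+\kappa)\ell$. Since $\sum_{j\in I}\eta_j<\kappa/2$, we obtain
\begin{equation}\label{eq:star}
\sup_y\PP(|S(J)-y|\leq1)\leq Cp^{-\sum_{j\in I}(\delta_j+\eta_j)m_j(J)}\,p^{-(\delta_i+\kappa/2)\ell}.
\end{equation}

Lemma~\ref{lem:cut}, \eqref{eq:zero} and \eqref{eq:star} give
\[
\PP(\pass\mid\xi^i)\leq C^{m_i/L+1}\,p^{-\sum_{j\in I}(\delta_j+\eta_j)m_j}\,p^{-(\delta_i+\kappa/2)(\beta m_i-2L)}.
\]
By the choice of $\beta$, we have $(\delta_i+\kappa/2)\beta>\delta_i$. Choose $L$ so large that this remains true after subtracting $(\log C)/L$ from the left side. Then (b) holds for every sufficiently small $\eta_i>0$, with a constant depending on $L$. \qed

\subsection{Filling: proof of Proposition~\ref{prop:fill}}

Write $\xi=\xi^i$, $h=\delta_i$, $\eta=\eta_i\leq h$ and $\rho=\PP(\phi_i=*)$. We may assume that $\rho>0$. For $j\neq i$ put $t_j=\alpha_j+\eta_j$. Let $R$ be a common radius of the codes, and let $N=3q$ be large. Constants below may depend on the given family, but not on $N$.

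\medskip\noindent\textbf{Step 1: the new code.}
For a source word $z$, let $P(z)$ be its probability. Call $z=z_1z_2z_3\in B_i^N$, with $|z_l|=q$, \emph{good} if
\begin{equation}\label{eq:good}
P(z_l)\leq p^{-(h-\eta/12)q}\qquad(l=1,2,3).
\end{equation}
By the law of large numbers, $\xi_{(0,N]}$ is good with probability $1-o(1)$ as $N\to\infty$.

Take $F$ from Lemma~\ref{lem:tower}, with height $N$ and $\PP(F)\geq1/(2N)$. After shifting $F$, we may assume that it depends only on coordinates $\leq-R$. Call a \emph{column} $(a,a+N]$ \emph{marked} if $\sigma^a\xi\in F$ and $\xi_{(a,a+N]}$ is good. Marked columns are disjoint.

For $f:B_i^N\to\cA_i^q$, to \emph{fill} the column $(a,a+N]$ is to replace each star at a time $a+n$, $1\leq n\leq q$, by the $n$th letter of $f(\xi_{(a,a+N]})$. Only the first third of the column is affected. The code $\phi_i'$ is obtained by filling all marked columns. It is local and extends $\phi_i$.

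The event $F$ is independent of $\xi_{(0,N]}$ and of the old code at positive times, jointly. Hence
\[
\PP(\phi_i=*)-\PP(\phi_i'=*)\geq q\,\PP(F)(\rho-o(1))\geq\rho/12,
\]
which proves (a) for every $f$. We now choose the words $f(z)$ independently and uniformly at random. We write $\E_f$ for expectation over this choice, while $\PP$ continues to refer to the sources and the noise.

\medskip\noindent\textbf{Step 2: short windows.}
Let $m_*=\lceil\sqrt N\rceil$. Let $\nu$ and $\nu_f$ be the old and new laws of $m_*$ consecutive digits of component $i$. Such a window meets the first third of at most one marked column. Given $\xi$, the letters of $f$ which it sees are therefore distributed like the noise they replace. So $\E_f\nu_f(v)=\nu(v)$ for every $v\in\cA_i^{m_*}$.

For a good $z$, let $Y_z$ be the probability that the window reads $v$ and meets the first third of a marked column with source word $z$. Then $\nu_f(v)-\sum_zY_z$ does not depend on $f$. Also, $Y_z$ depends only on $f(z)$, and $0\leq Y_z\leq NP(z)$. By \eqref{eq:good},
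\[
\operatorname{Var}_f\nu_f(v)\leq N^2\sum_{z\text{ good}}P(z)^2\leq N^2p^{-hN/2}.
\]
Thus $\E_f\|\nu_f-\nu\|_1\leq p^{dm_*}Np^{-hN/4}$. With probability $1-o(1)$ over $f$,
\begin{equation}\label{eq:tv}
\|\nu_f-\nu\|_1\leq p^{-hN/5}.
\end{equation}
This gives (b) for large $N$. By \eqref{eq:others} and \eqref{eq:tv}, the probability of passing a test with $m_i\leq m_*$ increases by at most
\[
Kp^{-hN/5}p^{-\sum_{j\neq i}t_jm_j}\leq p^{-(\alpha_i+\eta)m_i-\sum_{j\neq i}t_jm_j},
\]
since $(\alpha_i+\eta)m_i\leq2hm_*$ and $N$ is large. So (c) holds for these tests.

\medskip\noindent\textbf{Step 3: windows inside one column.}
In this step we start from the old digits and fill the column $(0,N]$, whether or not it is marked. Let $G$ be the event that $\xi_{(0,N]}$ is good. Consider a test with $m_i=\ell\geq\max_jm_j$, translated in time so that its window is an interval $J\subseteq(R,N-R]$ of length $\ell$. Put
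\[
\Theta=p^{-\alpha_i\ell-\sum_{j\neq i}t_jm_j}.
\]
We claim that, with probability $1-o(1)$ over $f$, all such tests satisfy
\begin{equation}\label{eq:column}
\PP(\pass,G)\leq N^3\,\Theta\,p^{-\eta\ell/4}.
\end{equation}

Fix one test. The left side is $\sum_{z\text{ good}}Z_z$, where $Z_z=P(z)\,\PP(\pass\mid\xi_{(0,N]}=z)$ depends only on $f(z)$. Averaging over $f$ restores the old digits, so
\begin{equation}\label{eq:mean}
\E_f\sum_zZ_z\leq K\Theta p^{-\eta\ell}.
\end{equation}
We next show that, for every $f$ and every good $z$,
\begin{equation}\label{eq:atom}
Z_z\leq C\Theta p^{-\eta N/4}.
\end{equation}

\emph{Case 1: $\ell\leq2q$.} By \eqref{eq:others}, $\PP(\pass\mid z)\leq K\Theta p^{\alpha_i\ell}\leq K\Theta p^{2hq}$. By \eqref{eq:good}, $P(z)\leq p^{-3hq+\eta q/4}$. Since $\eta\leq h$, the product is at most $K\Theta p^{-3\eta q/4}$, as required.

\emph{Case 2: $\ell>2q$.} Now $J$ contains the middle third $(q,2q]$, where nothing was filled. Condition on $z$, cut $J$ at $q$ and $2q$, and trim. The pieces are conditionally independent, since on $J$ each digit of component $i$ is now either fixed or noise. On the outer pieces we use \eqref{eq:others}. On the middle piece, the conditional law of the digits is their old law given $\xi_{(q,2q]}=z_2$. So there the bound \eqref{eq:adm} holds with an additional factor $P(z_2)^{-1}$. Lemma~\ref{lem:cut} gives
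\[
\PP(\pass\mid z)\leq CP(z_2)^{-1}\,\Theta\,p^{\alpha_i(\ell-q)-\eta q}.
\]
Since $\alpha_i(\ell-q)\leq2hq$, it follows from \eqref{eq:good} that
\[
Z_z\leq CP(z_1)P(z_3)\,\Theta\,p^{2hq-\eta q}\leq C\Theta p^{-5\eta q/6}.
\]
This proves \eqref{eq:atom}.

By \eqref{eq:mean}, \eqref{eq:atom} and Lemma~\ref{lem:chernoff} with $\lambda=N^2$, our fixed test satisfies $\PP(\pass,G)\leq CN^2\Theta p^{-\eta\ell/4}$, except for a set of $f$ of probability at most $e^{-N^2}$.

It remains to discretize. There are $N^{O(1)}$ choices of $k$, $J$ and the lengths. Take a $p^{-N}$-net in each compact set of permitted matrices. Moving the $c_j$ to the nets changes the tested sum by $O(1)$, and this sum has size $O(p^N)$. So the event of passing any test is contained in the union of $O(1)$ such events for tests with the same $k$, $J$ and lengths, matrices in the nets, and centres in $d^{-1}\Z^k$ of size $O(p^N)$. There are $p^{O(N)}$ tests of this form, and a union bound proves the claim.

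Fix $f$ satisfying both \eqref{eq:tv} and \eqref{eq:column}.

\medskip\noindent\textbf{Step 4: long windows.}
Consider a test with $m:=m_i>m_*$. Let the \emph{pattern} be the set of marked columns meeting $(-m,0]$, and put $b=\lceil m/N\rceil+1$. The left endpoints of these columns lie in $b$ fixed blocks of $N$ consecutive integers, with at most one in each block. So there are at most $(N+1)^b$ possible patterns.

Fix one of them, $\mathcal P$. Start from the old digits and fill the columns of $\mathcal P$, whether or not they are marked. If the pattern is $\mathcal P$ and the new digits pass the test, then these modified digits pass it, and all columns of $\mathcal P$ have good source words. We bound the probability of the latter event, which no longer involves $F$.

Cut $E$ at $-m$ and at those endpoints of columns of $\mathcal P$ which lie in $(-m,0]$, and trim. There are at most $2b+2$ pieces. To a piece in $(-m,0]$ lying in a column, attach the event that the source word of that column is good. To the other pieces attach the sure event.

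The independence required in Lemma~\ref{lem:cut} holds. Indeed, a piece in a column depends on $\xi$ only inside that column. A piece between columns depends on $\xi$ only inside the untrimmed piece. The piece to the left of $-m$ does not involve component $i$. The noise and the other sources are used only inside the untrimmed pieces.

By \eqref{eq:column} for the pieces in columns, and by \eqref{eq:adm} for the others, each piece $J$ contributes at most
\[
N^3p^{-(\alpha_i+\eta/4)m_i(J)-\sum_{j\neq i}t_jm_j(J)}.
\]
Applying Lemma~\ref{lem:cut} and summing over $\mathcal P$, we find that the new digits satisfy
\[
\PP(\pass)\leq(N+1)^b(CN^3)^{2b+2}\,p^{-(\alpha_i+\eta/4)m-\sum_{j\neq i}t_jm_j}.
\]
The prefactor is $p^{O((m/N+1)\log N)}$. As $m>\sqrt N$, it is at most $p^{\eta m/20}$ for large $N$. Since $\eta/4-\eta/20=\eta/5$, this proves (c) for the remaining tests. \qed

\section{Restrictions on the dimensions of projections}\label{sec:limits}

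\subsection{Large dimension: proof of Proposition~\ref{prop:super}}

Let $a\in\Z^d$ be primitive. The reduction of $P_a\mu$ modulo $1$ is an ergodic $T_p$-invariant measure on $\T$. It has the same dimension as $P_a\mu$, and its Fourier coefficients are $\widehat\mu(na)$. By Theorem~\ref{thm:known}(a),
\begin{equation}\label{eq:fourier}
\dim P_a\mu<1\quad\Longleftrightarrow\quad\widehat\mu(na)\neq0\text{ for some }n\neq0 .
\end{equation}
Since $\mu$ is not Lebesgue measure, some $a$ satisfies \eqref{eq:fourier}. If $a\in V\in G_{d,k}$, then $\pi_V\mu$ gives positive mass to an isometric copy of $Y\times\R^{k-1}$ with $\dim_HY<1$. This proves (i).

In (ii), Theorem~\ref{thm:known}(b) and \eqref{eq:fourier} give
\[
\mathcal E(\mu)=\{[u]:u\in\Z^2\setminus\{0\},\ \widehat\mu(u)\neq0\}\neq\varnothing .
\]
Suppose that $[u]\neq[v]$ and $\widehat\mu(u)\widehat\mu(v)\neq0$. By the mean ergodic theorem,
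\[
\frac1N\sum_{n<N}\widehat\mu(p^nu+v)\longrightarrow\widehat\mu(u)\widehat\mu(v).
\]
So $[p^nu+v]\in\mathcal E(\mu)$ for infinitely many $n$. These directions differ from $[u]$ and converge to it. \qed

\subsection{Entropy profiles: proof of Theorem~\ref{thm:closure}}

Let $x$ have the ergodic law $\mu$, and put $X=\lfloor p^Nx\rfloor$, coordinatewise. For $a\in\Z^2\setminus\{0\}$, the integers $a\cdot X$ and $\lfloor p^Na\cdot x\rfloor$ differ by $O_a(1)$. By exact dimensionality, $\Ent(X)/N\to\dim\mu$ and $\Ent(a\cdot X)/N\to\dim P_a\mu$. So the profile of $\mu$ is a limit of entropy profiles.

Conversely, let $X$ and $\lambda>0$ satisfy $0<\lambda\Ent(X)<1$. After a translation, the coordinates of $X$ are non-negative. Fix a finite set $\mathcal F\subset\Z^2\setminus\{0\}$, enlarged so that one of its elements gives an injective linear form on the range of $X$. Choose $\beta$ with $\lambda\Ent(X)<\beta<1$. For large $n$, let $N=\lceil n/\lambda\rceil$, let $X_1,\dots,X_n$ be independent copies of $X$, and put
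\[
Z=g_1X_1+\dots+g_nX_n,
\]
where the $g_j$ are chosen independently and uniformly from $\{1,\dots,\lfloor p^{\beta N}\rfloor\}$.

For $a\in\mathcal F$, the sequence $(a\cdot X_j)_j$ lies with probability $1-o(1)$ in a fixed set of size at most $p^{n\Ent(X)+o(n)}=o(p^{\beta N})$. Two distinct integer sequences have the same inner product with $(g_j)$ with probability at most $1/\lfloor p^{\beta N}\rfloor$. So we can fix $(g_j)$ such that, for each $a\in\mathcal F$, the value $a\cdot Z$ determines $(a\cdot X_j)_j$ with probability $1-o(1)$. By Fano's inequality,
\[
\Ent(a\cdot Z)=n\Ent(a\cdot X)+o(n)\quad(a\in\mathcal F),\qquad\Ent(Z)=n\Ent(X)+o(n).
\]
The second identity follows from the first, applied to the injective form.

Let $\nu$ be the law of $\sum_{r\geq1}p^{-rN}Z_r$, where the $Z_r$ are independent copies of $Z$. Since $|Z|=o(p^N)$, the measures $\nu$ and $P_a\nu$, $a\in\mathcal F$, are self-similar with strong separation. Their dimensions are $\Ent(Z)/N$ and $\Ent(a\cdot Z)/N$.

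The measure $\nu$ is invariant and ergodic under $T_p^N$. Hence $\mu=\frac1N\sum_{j<N}T_p^j\nu$ is invariant and ergodic under $T_p$. It is a finite sum of homothetic images of restrictions of $\nu$, so it has the same profile as $\nu$. As $n\to\infty$, we obtain $\dim\mu\to\lambda\Ent(X)$ and $\dim P_a\mu\to\lambda\Ent(a\cdot X)$ for all $a\in\mathcal F$. \qed

\end{document}
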